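\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\OAT}{\mathcal{O}_{A^t}}
\newcommand{\TA}{\mathcal{T}_A}
\newcommand{\TB}{\mathcal{T}_B}
\newcommand{\TAT}{\mathcal{T}_{A^t}}
\newcommand{\TBT}{\mathcal{T}_{B^t}}
\newcommand{\Es}{\mathrm{Ext}_{\mathrm{s}}}
\newcommand{\Ew}{\mathrm{Ext}_{\mathrm{w}}}
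\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of K-theoretic duality for Toeplitz extensions of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsumoto's theorem that the Toeplitz extensions of the Cuntz--Krieger algebras $\OA$ and $\OAT$ form a strong K-theoretic duality pair. For an $N\times N$ matrix $A$, we attach $N+1$ Fredholm indices to each extension of $\OA$. Their ambiguity is given by the relations that present $\K_0(\TAT)$, and this identifies the strong extension group of $\OA$ with $\K_0(\TAT)$ directly. All indices of the Toeplitz extension are $-1$, so it corresponds to minus the class of the unit. The rest of the duality follows from exactness and a comparison of ranks. As an application, we recover the result that $\TA\cong\TB$ if and only if $\TAT\cong\TBT$.
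\end{abstract}

\section{Introduction}

Let $\A$ be a separable unital nuclear $C^*$-algebra, and let $H$ be a separable Hilbert space of infinite dimension. We consider extensions
\[
\tau:\qquad 0\longrightarrow\calK(H)\longrightarrow\E\longrightarrow\A\longrightarrow0
\]
in which $\E$ is unital and the ideal $\calK(H)$ of compact operators is essential. Two exact sequences come with $\tau$. One is the K-homology sequence of $\A$,
\begin{equation}\label{eq:hom}
0\to\widetilde\K^0(\A)\to\K^0(\A)\to\Z\xrightarrow{\iota_\A}\Es(\A)\to\Ew(\A)\to0,
\end{equation}
where $\Z=\K^0(\C)$, and where $\Es(\A)=\widetilde\K^1(\A)$ and $\Ew(\A)=\K^1(\A)$ are the strong and weak extension groups. The other is the K-theory sequence of $\tau$,
\begin{equation}\label{eq:K}
0\to\K_1(\E)\to\K_1(\A)\xrightarrow{\partial}\Z\xrightarrow{\iota_*}\K_0(\E)\to\K_0(\A)\to0,
\end{equation}
where $\Z=\K_0(\calK(H))$ and $\iota_*(1)$ is the class of a rank one projection. The first sequence contains the class $[\tau]_s\in\Es(\A)$, and the second contains the class $[1_\E]\in\K_0(\E)$.

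Paschke \cite{Pa} expressed extension groups as K-groups of a dual algebra, and Higson \cite{Hi} and Higson--Roe \cite{HR} built analytic K-homology on this idea. Kaminker--Putnam \cite{KP} established a Spanier--Whitehead duality between the Cuntz--Krieger algebras $\OA$ and $\OAT$. Matsumoto \cite{Ma2} then found a duality between extensions. He calls an extension $\tau$ of $\A$ and an extension $\tau'$ of $\A'$, with middle algebras $\E$ and $\E'$, a \emph{strong K-theoretic duality pair} if the following holds, and also holds with $\tau$ and $\tau'$ interchanged:
\begin{quote}
There is an isomorphism from the sequence \eqref{eq:hom} of $\A$ onto the sequence \eqref{eq:K} of $\tau'$ which is the identity on $\Z$ and carries $[\tau]_s$ to $-[1_{\E'}]$.
\end{quote}
His main theorem concerns the Toeplitz extension
\[
\tau_A:\qquad0\longrightarrow\calK(H_A)\longrightarrow\TA\longrightarrow\OA\longrightarrow0 .
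\]

\begin{theorem}[{\cite[Theorem 1.1]{Ma2}}]\label{thm:main}
For every irreducible $\{0,1\}$-matrix $A$ other than a permutation matrix, $\tau_A$ and $\tau_{A^t}$ form a strong K-theoretic duality pair.
\end{theorem}

The proof in \cite{Ma2} starts from a separate paper \cite{Ma1}, which computes $\Es(\OA)$ as the cokernel of an auxiliary matrix and locates $\iota_{\OA}(1)$ and $[\tau_A]_s$ in it. Every group and map of the two sequences is then put in matrix form, and the two forms are matched by unimodular transformations. Pennig--Sogabe \cite{PeS} later interpreted the duality in the triangulated category KK, and showed that dual extensions exist whenever $\A$ satisfies the UCT and has finitely generated K-groups.

We give a direct proof, which rests on two observations.
\begin{enumerate}
\item Given an extension of $\OA$, we lift the range projections of the $N$ generators to $H$, and we \emph{allow the lifts to leave a remainder of finite rank}. The generators and the remainder give $N+1$ Fredholm indices. A change of lifts alters these by the Toeplitz relations of $A^t$, so they define an element of $\K_0(\TAT)$ itself. For $\tau_A$ the remainder is the vacuum and the indices are $(-1,\dots,-1)$. For $\iota_{\OA}(-1)$ they are $(-1,0,\dots,0)$.
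\item The maps to the left of $\Z$ in \eqref{eq:hom} and \eqref{eq:K} need not be computed. Once the right halves are matched, it is enough to know that $\K^0(\OA)$ and $\K_1(\OAT)$ are free of the same finite rank.
\end{enumerate}
Sections \ref{sec:pre} and \ref{sec:CK} collect standard facts: the group structure of $\Es$, the K-groups of graph algebras, and the universal coefficient theorem. The proof occupies Sections \ref{sec:index} and \ref{sec:dual}. It uses no result of \cite{KP}, \cite{Ma1}, \cite{Ma2} or \cite{PeS}, and no earlier computation of an extension group of $\OA$.

The method of classifying extensions by Fredholm indices, and of lifting the generators when the indices vanish, is not new. It was used for Cuntz algebras by Pimsner--Popa \cite{PP} and Paschke--Salinas \cite{PaS}, for $\Ew(\OA)$ by Cuntz--Krieger \cite[Section 5]{CK}, and for $\Es(\OA)$ in \cite{Ma1}, which is the closest earlier work. In \cite{CK} and \cite{Ma1} the indices are measured against an auxiliary trivial extension. We measure them between source and range projections, as Crisp \cite{Cr} does for Fredholm modules over graph algebras. Our contribution consists of (i) and (ii).

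For completeness, Section \ref{sec:iso} derives the application given in \cite{Ma2}. As there, it requires a classification theorem.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{Ma2}}]\label{thm:app}
Let $A$ and $B$ be as in Theorem \ref{thm:main}. Then $\TA\cong\TB$ if and only if $\TAT\cong\TBT$. Every isomorphism between two such Toeplitz algebras descends to an isomorphism of their Cuntz--Krieger quotients, so the same equivalence holds for the extensions.
\end{theorem}

\section{Preliminaries on Ext-groups and Fredholm indices}\label{sec:pre}

\subsection{Ext-groups}

Write $\pi:\B(H)\to\Q(H)$ for the quotient map onto the Calkin algebra. We identify an extension of $\A$ with its Busby invariant, a unital $*$-monomorphism $\sigma:\A\to\Q(H)$. It is \emph{trivial} if $\sigma=\pi\circ\rho$ for a unital representation $\rho$. The set $\Es(\A)$ consists of the classes $[\sigma]_s$ under conjugation by unitaries of $\B(H)$, and $\Ew(\A)$ of the classes under conjugation by unitaries of $\Q(H)$. Both are groups under direct sum, and every trivial extension represents zero (\cite{Vo}, \cite{CE}).

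For the sequence \eqref{eq:hom} we refer to \cite[Chapter 5]{HR}. It is natural for unital isomorphisms of $\A$. The only one of its maps that we need explicitly is
\begin{equation}\label{eq:iota}
\iota_\A(m)=[\Ad(u)\circ\sigma_0]_s ,
\end{equation}
where $\sigma_0$ is trivial and $u\in\Q(H)$ is a unitary of Fredholm index $m$. The index is $\dim\Ker-\dim\Coker$. Formula \eqref{eq:iota} fixes the sign of the identification $\K^0(\C)=\Z$, and is the convention of \cite{Ma2}.

\subsection{Fredholm indices}

Let $E,F\in\B(H)$ be projections, and let $v\in\Q(H)$ satisfy $vv^*=\pi(E)$ and $v^*v=\pi(F)$. If $\pi(V)=v$, then $EVF:FH\to EH$ is Fredholm, with parametrix $FV^*E$. Its index does not depend on $V$, and we denote it by $\ind(E,v,F)$.

When $\pi(E)=\pi(F)$, we put $[F:E]=\ind(E,\pi(E),F)$. This is the essential codimension of \cite{BDF}. It equals $\rank(F-E)$ if $E\le F$, and $-\rank(E-F)$ if $F\le E$. For projections of finite rank it equals $\rank F-\rank E$.

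\begin{lemma}\label{lem:ind}
Whenever the indices involved are defined, the following hold.
\begin{enumerate}
\item $\ind(D,wv,F)=\ind(D,w,E)+\ind(E,v,F)$.
\item If $(E_j)$ and $(F_j)$ are finite families of mutually orthogonal projections, then $[\sum_jF_j:\sum_jE_j]=\sum_j[F_j:E_j]$.
\item If $\ind(E,v,F)=0$, then $v$ has a lift $V$ with $VV^*=E$ and $V^*V=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) are the additivity of the Fredholm index under composition and under direct sums. In (iii), a finite rank perturbation $X$ of a Fredholm operator $FH\to EH$ lifting $v$ is invertible. Since $X^*X-F$ is compact, the unitary $V=X|X|^{-1}:FH\to EH$ also lifts $v$.
\end{proof}

\section{Cuntz--Krieger algebras and Toeplitz algebras}\label{sec:CK}

\subsection{The Toeplitz extension}

From now on $A=[A(i,j)]_{i,j=1}^N$ is as in Theorem \ref{thm:main}. The algebra $\OA$ is universal for partial isometries $S_1,\dots,S_N$ with
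\begin{equation}\label{eq:CK}
\sum_{j=1}^NS_jS_j^*=1,\qquad S_i^*S_i=\sum_{j=1}^NA(i,j)S_jS_j^* .
\end{equation}
It is simple, purely infinite and nuclear, and satisfies the UCT (\cite{CK}, \cite{Cu}, \cite{RoS}).

The Fock space $H_A$ has an orthonormal basis consisting of the words $\mu_1\cdots\mu_n$ in $1,\dots,N$ with $A(\mu_l,\mu_{l+1})=1$ for all $l$, together with the empty word, called the vacuum. The operator $T_i$ puts the letter $i$ in front of a word when the result is again in the basis, and gives $0$ otherwise. If $P_0$ is the projection onto the vacuum, then
\begin{equation}\label{eq:T}
P_0+\sum_{j=1}^NT_jT_j^*=1,\qquad T_i^*T_i=P_0+\sum_{j=1}^NA(i,j)T_jT_j^* .
\end{equation}
The Toeplitz algebra $\TA=C^*(T_1,\dots,T_N,P_0)$ contains $\calK(H_A)$, and the resulting extension of $\OA$ has Busby invariant $\tau_A(S_i)=\pi(T_i)$ (\cite{EFW}, \cite{Ev}).

\subsection{K-groups}

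Let $t_1,\dots,t_N,p_0$ be the generators of $\TAT$, and put $p_j=t_jt_j^*$. Then $\sum_{i=0}^Np_i=1$ and $t_j^*t_j=p_0+\sum_{i=1}^NA(i,j)p_i$. With $e_0,\dots,e_N$ the standard basis of $\Z^{N+1}$, put
\[
r_j=e_j-e_0-\sum_{i=1}^NA(i,j)e_i,\qquad j=1,\dots,N.
\]

\begin{lemma}\label{lem:K0}
The homomorphism $\Z^{N+1}\to\K_0(\TAT)$, $e_i\mapsto[p_i]$, is onto, and its kernel is generated by $r_1,\dots,r_N$.
\end{lemma}

\begin{proof}
For a finite graph, $\K_0$ of the graph algebra is presented by the classes of the vertex projections, with one relation $[p_v]=\sum_{s(e)=v}[p_{r(e)}]$ for each vertex $v$ that is not a sink (\cite[Theorem 3.2]{RS}; see also \cite[Lemma 5.2]{RTW}). As in \cite{Ma2}, take the graph on $\{0,\dots,N\}$ in which each $j\ge1$ emits one edge to $0$ and one edge to each $i$ with $A(i,j)=1$. The nonzero projections $p_i$ and the partial isometries $t_jp_i$, one for each edge $j\to i$, form a Cuntz--Krieger family generating $\TAT$. Every cycle has an exit to $0$. By the uniqueness theorem \cite[Theorem 3.1]{BPRS}, $\TAT$ is therefore the algebra of this graph.
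\end{proof}

\begin{lemma}\label{lem:free}
The groups $\K^0(\OA)$ and $\K_1(\OAT)$ are free abelian of the same finite rank.
\end{lemma}

\begin{proof}
By \cite{Cu}, $\K_0(\OA)\cong\Z^N/(I-A^t)\Z^N$ and $\K_1(\OA)\cong\Ker(I-A^t)\subset\Z^N$. The UCT \cite{RoS} gives the exact sequence
\[
0\to\Ext^1_\Z(\K_1(\OA),\Z)\to\K^0(\OA)\to\Hom(\K_0(\OA),\Z)\to0 .
\]
Its first term vanishes because $\K_1(\OA)$ is free. Hence $\K^0(\OA)\cong\Ker(I-A)\cong\K_1(\OAT)$.
\end{proof}

\section{The index map for extensions of $\OA$}\label{sec:index}

\begin{definition}
A \emph{frame} for an extension $\sigma:\OA\to\Q(H)$ is a family $E=(E_0,E_1,\dots,E_N)$ of mutually orthogonal projections with sum $1$ such that $\pi(E_i)=\sigma(S_iS_i^*)$ for $1\le i\le N$. Thus $E_0$ has finite rank, and the other $E_i$ have infinite rank. Put $F_i=\sum_{j=1}^NA(i,j)E_j$, so that $\pi(F_i)=\sigma(S_i^*S_i)$. The \emph{index vector} $k(\sigma,E)=(k_0,\dots,k_N)\in\Z^{N+1}$ is given by
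\[
k_0=-\rank E_0,\qquad k_i=\ind(E_i,\sigma(S_i),F_i)\quad(1\le i\le N).
\]
\end{definition}

Every extension has a frame with $E_0=0$. To see this, lift $\sum_jj\,\sigma(S_jS_j^*)$ to a self-adjoint operator. Its spectrum accumulates only at $1,\dots,N$, so we may cut it into $N$ pieces at gaps between consecutive integers and take the spectral projections.

The transposed matrix enters through the next lemma.

\begin{lemma}\label{lem:change}
If $E$ and $E'$ are frames for $\sigma$, then
\[
k(\sigma,E')-k(\sigma,E)=\sum_{j=1}^Nc_jr_j,\qquad\text{where } c_j=[E_j:E_j'].
\]
\end{lemma}

\begin{proof}
Write $k$ and $k'$ for the two vectors. Lemma \ref{lem:ind}(ii) gives $\sum_{j=0}^Nc_j=[1:1]=0$, so
\[
k_0'-k_0=c_0=-\sum_{j=1}^Nc_j .
\]
For $i\ge1$, computing $\ind(E_i',\sigma(S_i),F_i)$ in two ways by Lemma \ref{lem:ind}(i) gives $c_i+k_i=k_i'+[F_i:F_i']$. By Lemma \ref{lem:ind}(ii),
\[
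k_i'-k_i=c_i-\sum_{j=1}^NA(i,j)c_j .
\]
These are the coordinates of $\sum_{j=1}^Nc_jr_j$.
\end{proof}

By Lemmas \ref{lem:K0} and \ref{lem:change}, the class $\sum_{i=0}^Nk_i[p_i]$ does not depend on the frame. Frames can be conjugated by unitaries of $\B(H)$, which preserves the index vector, and index vectors add under direct sums. We therefore have a homomorphism
\[
d:\Es(\OA)\longrightarrow\K_0(\TAT),\qquad d([\sigma]_s)=\sum_{i=0}^Nk_i[p_i].
\]

\begin{proposition}\label{prop:d}
The map $d$ is an isomorphism, and
\[
d([\tau_A]_s)=-[1_{\TAT}],\qquad d(\iota_{\OA}(1))=[p_0].
\]
\end{proposition}

\begin{proof}
\emph{The two values.} For $\tau_A$ use the frame $E_0=P_0$, $E_i=T_iT_i^*$. By \eqref{eq:T}, $T_i$ maps $(F_i+P_0)H_A$ unitarily onto $E_iH_A$. Its restriction to $F_iH_A$ thus has index $-1$. The index vector is $(-1,\dots,-1)$, and
\[
d([\tau_A]_s)=-\sum_{i=0}^N[p_i]=-[1_{\TAT}].
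\]
Next take a unital representation $\rho$ defining a trivial extension, and an isometry $W$ of index $-1$. By \eqref{eq:iota}, $\iota_{\OA}(-1)$ is the class of $a\mapsto\pi(W\rho(a)W^*)$. Use the frame $E_0=1-WW^*$, $E_i=W\rho(S_iS_i^*)W^*$. Each $W\rho(S_i)W^*$ maps $F_iH$ unitarily onto $E_iH$, so the index vector is $(-1,0,\dots,0)$. Hence $d(\iota_{\OA}(-1))=-[p_0]$.

\emph{Surjectivity.} Let $k_1,\dots,k_N\in\Z$. Split $1$ into projections $E_1,\dots,E_N$ of infinite rank, and put $E_0=0$. As $A$ has no zero row, each $F_i$ has infinite rank. So there is an isometry or coisometry $V_i:F_iH\to E_iH$ of index $k_i$, which we extend by zero to $H$. The elements $\pi(V_i)$ satisfy \eqref{eq:CK}. Since $\OA$ is simple, they define an extension $\sigma$, and $d([\sigma]_s)=\sum_{i=1}^Nk_i[p_i]$. Every class has this form, because the relation $r_1$ expresses $[p_0]$ in terms of $[p_1],\dots,[p_N]$.

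\emph{Injectivity.} Suppose $d([\sigma]_s)=0$, and take a frame $E$ with $E_0=0$. By Lemma \ref{lem:K0},
\[
k(\sigma,E)=-\sum_{j=1}^Nc_jr_j
\]
for some integers $c_j$. The zeroth coordinate shows that $\sum_jc_j=0$. For each $j$ with $c_j>0$, remove a subspace of dimension $c_j$ from $E_jH$. Distribute the sum of the removed subspaces orthogonally among the other spaces $E_jH$, giving $-c_j$ dimensions to the $j$th. This produces a frame $E'$ with $E_0'=0$ and $[E_j:E_j']=c_j$, and Lemma \ref{lem:change} gives $k(\sigma,E')=0$.

By Lemma \ref{lem:ind}(iii), each $\sigma(S_i)$ has a lift $V_i$ with $V_iV_i^*=E_i'$ and $V_i^*V_i=F_i'$. Since $E_0'=0$, these lifts satisfy \eqref{eq:CK}. They define a unital representation lifting $\sigma$, so $[\sigma]_s=0$.
\end{proof}

\section{K-theoretic duality for Toeplitz extensions}\label{sec:dual}

It remains to extend $d$ to the whole sequence.

\begin{theorem}\label{thm:diagram}
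The map $d$ is part of a commutative diagram
\[
\begin{CD}
\widetilde\K^0(\OA)@>>>\K^0(\OA)@>{\alpha}>>\Z@>{\iota_{\OA}}>>\Es(\OA)@>>>\Ew(\OA)\\
@VVV @VVV @| @VV{d}V @VVV\\
\K_1(\TAT)@>>>\K_1(\OAT)@>{\partial}>>\Z@>{\iota_*}>>\K_0(\TAT)@>>>\K_0(\OAT)
\end{CD}
\]
whose rows are \eqref{eq:hom} for $\OA$ and \eqref{eq:K} for $\tau_{A^t}$, and whose vertical arrows are isomorphisms.
\end{theorem}

\begin{proof}
The projection $p_0$ has rank one, so Proposition \ref{prop:d} gives $d\circ\iota_{\OA}=\iota_*$. Hence $d$ induces an isomorphism between the cokernels of $\iota_{\OA}$ and $\iota_*$. This is the last vertical arrow.

It also follows that $\iota_{\OA}$ and $\iota_*$ have the same kernel $J\subset\Z$. By exactness, $\alpha$ and $\partial$ both have image $J$. As $J$ is free, there are splittings
\[
\K^0(\OA)\cong\widetilde\K^0(\OA)\oplus J,\qquad \K_1(\OAT)\cong\K_1(\TAT)\oplus J,
\]
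under which the first map of each row is the inclusion of the first summand and the second is the projection onto $J$. By Lemma \ref{lem:free}, the two first summands are free of the same rank. Choose an isomorphism $f$ between them. Then $f$ and $f\oplus\mathrm{id}_J$ are the first two vertical arrows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:diagram} and the formula $d([\tau_A]_s)=-[1_{\TAT}]$ give one of the two required isomorphisms. The matrix $A^t$ satisfies the same hypotheses as $A$, and gives the other.
\end{proof}

\section{Isomorphisms of Toeplitz algebras}\label{sec:iso}

Matsumoto deduces Theorem \ref{thm:app} from Theorem \ref{thm:main} and the classification in \cite{ERR}. We follow his argument, using the classification in the following form.

\begin{theorem}[{Gabe--Ruiz \cite[Theorem A]{GR}}]\label{thm:GR}
Consider two unital extensions of UCT Kirchberg algebras by stable AF algebras. Their middle algebras are isomorphic if and only if their six term sequences in K-theory are isomorphic by maps that preserve the order on the $\K_0$-groups and the classes of the units.
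\end{theorem}

\begin{lemma}\label{lem:pos}
Every element of $\K_0(\TAT)$ and of $\K_0(\OAT)$ is positive.
\end{lemma}

\begin{proof}
Let $a_i\ge1$ be the $i$th row sum of $A$. Some $a_j$ exceeds $1$, since $A$ is irreducible and not a permutation matrix. Adding the relations $r_1,\dots,r_N$ gives
\[
N[p_0]+\sum_{i=1}^N(a_i-1)[p_i]=0 .
\]
So $-[p_0]$ is positive, and $-[p_j]$ is positive for some $j\ge1$. If $-[p_j]$ is positive and $A(i,j)=1$, the relation $r_j$ shows that $-[p_i]$ is positive. By irreducibility every $-[p_i]$ is positive, which proves the claim for $\TAT$. The claim for $\OAT$ follows because $\K_0(\TAT)\to\K_0(\OAT)$ is positive and onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Let $\Psi:\TA\to\TB$ be an isomorphism. In each algebra the compact operators form the smallest nonzero ideal, so $\Psi$ maps $\calK(H_A)$ onto $\calK(H_B)$. Hence $\Psi$ is implemented by a unitary $H_A\to H_B$, and it descends to an isomorphism $\Phi:\OA\to\OB$ with $[\tau_B\circ\Phi]_s=[\tau_A]_s$.

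The map $\Phi$ induces an isomorphism from the sequence \eqref{eq:hom} of $\OB$ to that of $\OA$, which is the identity on $\Z$ and sends $[\tau_B]_s$ to $[\tau_A]_s$. Theorem \ref{thm:main} turns this into an isomorphism between the sequences \eqref{eq:K} of $\tau_{B^t}$ and $\tau_{A^t}$, which is the identity on $\Z$ and preserves the classes of the units. It preserves order by Lemma \ref{lem:pos}. Theorem \ref{thm:GR} gives $\TBT\cong\TAT$. The converse follows by transposing.
\end{proof}

\section{Examples}

\noindent\textbf{1.} Let all entries of $A$ be $1$, so that $\OA$ is the Cuntz algebra $\mathcal O_N$. The relations say that $[p_j]=[1]$ for $j\ge1$. Thus $\K_0(\TAT)$ is infinite cyclic on $[1]$, and $[p_0]=(1-N)[1]$. By Proposition \ref{prop:d}, $\Es(\mathcal O_N)$ is infinite cyclic on $[\tau_A]_s$, and $\iota_{\mathcal O_N}(1)=(N-1)[\tau_A]_s$. Hence $\Ew(\mathcal O_N)\cong\Z/(N-1)\Z$, as found in \cite{PP} and \cite{PaS}.

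\medskip
\noindent\textbf{2.} For general $A$, the words that end in a fixed letter $j$ span a subspace of $H_A$ invariant under every $T_i$. The restrictions of the $T_i$ satisfy \eqref{eq:CK} modulo compact operators and define an extension $\sigma_j$. Sorting words by their first letter gives a frame with $E_0=0$. In this frame $T_i:F_iH\to E_iH$ is unitary for $i\ne j$, and $T_j$ misses only the one-letter word $j$. Hence $d([\sigma_j]_s)=-[p_j]$. Up to sign, $d$ therefore matches the splitting of $H_A$ by last letters with the splitting $1=p_0+p_1+\dots+p_N$ in $\TAT$.

\begin{thebibliography}{99}

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000), 307--324.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 58--128.

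\bibitem{CE} M. D. Choi and E. G. Effros, \emph{The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. \textbf{104} (1976), 585--609.

\bibitem{Cr} T. Crisp, \emph{Fredholm modules over graph $C^*$-algebras}, arXiv:1408.0918.

\bibitem{Cu} J. Cuntz, \emph{A class of $C^*$-algebras and topological Markov chains II: reducible chains and the Ext-functor for $C^*$-algebras}, Invent. Math. \textbf{63} (1981), 25--40.

\bibitem{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{ERR} S. Eilers, G. Restorff and E. Ruiz, \emph{Strong classification of extensions of classifiable $C^*$-algebras}, arXiv:1301.7695.

\bibitem{EFW} M. Enomoto, M. Fujii and Y. Watatani, \emph{Tensor algebra on the sub-Fock space associated with $\OA$}, Math. Japon. \textbf{26} (1981), 171--177.

\bibitem{Ev} D. E. Evans, \emph{Gauge actions on $\OA$}, J. Operator Theory \textbf{7} (1982), 79--100.

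\bibitem{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification of $C^*$-algebras}, Glasgow Math. J. \textbf{62} (2020), 201--231; arXiv:1810.10947.

\bibitem{Hi} N. Higson, \emph{$C^*$-algebra extension theory and duality}, J. Funct. Anal. \textbf{129} (1995), 349--363.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.

\bibitem{KP} J. Kaminker and I. F. Putnam, \emph{K-theoretic duality for shifts of finite type}, Comm. Math. Phys. \textbf{187} (1997), 509--522.

\bibitem{Ma1} K. Matsumoto, \emph{On strong extension groups of Cuntz--Krieger algebras}, arXiv:2208.08001.

\bibitem{Ma2} K. Matsumoto, \emph{K-theoretic duality for extensions of Cuntz--Krieger algebras}, arXiv:2208.12476.

\bibitem{Pa} W. L. Paschke, \emph{K-theory for commutants in the Calkin algebra}, Pacific J. Math. \textbf{95} (1981), 427--434.

\bibitem{PaS} W. L. Paschke and N. Salinas, \emph{Matrix algebras over $\mathcal O_n$}, Michigan Math. J. \textbf{26} (1979), 3--12.

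\bibitem{PeS} U. Pennig and T. Sogabe, \emph{Spanier--Whitehead K-duality and duality of extensions of $C^*$-algebras}, arXiv:2403.20081.

\bibitem{PP} M. Pimsner and S. Popa, \emph{The Ext-groups of some $C^*$-algebras considered by J. Cuntz}, Rev. Roumaine Math. Pures Appl. \textbf{23} (1978), 1069--1076.

\bibitem{RS} I. Raeburn and W. Szyma\'nski, \emph{Cuntz--Krieger algebras of infinite graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004), 39--59.

\bibitem{RTW} I. Raeburn, M. Tomforde and D. P. Williams, \emph{Classification theorems for the $C^*$-algebras of graphs with sinks}, arXiv:math/0103039.

\bibitem{RoS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

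\end{thebibliography}

\end{document}
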